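\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\Filt}{\mathcal F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\CFKa}{\widehat{CFK}}
\newcommand{\HFKa}{\widehat{HFK}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}

\title{Knot Floer homology of Whitehead doubles from a single diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hedden's formula for the filtered chain homotopy type of
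the knot Floer complex of the twisted Whitehead double $D_+(K,t)$. All values of
$t$ are treated at once, and no exact triangle, surgery formula or pairing
theorem is used. The idea is to wind a longitude of $K$ in opposite directions on
the two sides of a meridian. The argument works on the chain level over $\Z$. It
gives Hedden's groups over every field, and determines exactly when his closed
formula also holds over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Classical invariants see very little of the companion of a Whitehead double. Write
$D_+(K,t)$ for the knot obtained by joining two oppositely oriented, $t$-framed
parallel copies of a knot $K\subset S^3$ with a clasp whose two crossings are
positive. Whatever $K$ may be,
\begin{equation}\label{eq:alex}
\Delta_{D_+(K,t)}(T)=-tT+(2t+1)-tT^{-1}.
\end{equation}
Knot Floer homology \cite{Knots,Ras} sees much more. Hedden \cite{Hedden} computed
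it for every $K$ and $t$, and his formula remains a basic tool in the study of
concordance and of exotic $\R^4$'s (see, for instance, \cite{EHL}). Our aim is to
show that the formula can be read from one Heegaard diagram.

To state it, recall that $K$ filters the complex $C=\CFa(S^3)$ by subcomplexes
$\Filt_j=\Filt(K,j)$, and that $\HFKa(K,j)=H_*(\Filt_j/\Filt_{j-1})$. The homology
of $C$ has rank one and lies in grading zero. The invariant $\tau(K)$ of
\cite{FourBall,Ras} is the least $j$ for which the inclusion
$\iota_j\colon\Filt_j\to C$ is non-zero on homology. For a knot of genus one,
$d_2$ denotes the part of the induced differential on $\HFKa$ which goes from
level $1$ to level $-1$. Subscripts in parentheses are Maslov gradings, and a
negative exponent calls for the removal of a free direct summand.

\begin{theorem}[Hedden \cite{Hedden}]\label{thm:main}
Take coefficients in a field $\kk$. Let $K$ have genus $g$, and put $\tau=\tau(K)$,
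$D=D_+(K,t)$ and $S_*=\bigoplus_{j=-g}^{g}H_*(\Filt_j)$. If $t\ge2\tau$, then
$\tau(D)=0$ and
\[
\HFKa_*(D,i)\cong\begin{cases}
\kk_{(1)}^{\,t-2g-2}\oplus S_{*-1}^2& i=1\\
\kk_{(0)}^{\,2t-4g-3}\oplus S_{*}^4& i=0\\
\kk_{(-1)}^{\,t-2g-2}\oplus S_{*+1}^2& i=-1.
\end{cases}
\]
If $t<2\tau$, then $\tau(D)=1$ and
\[
\HFKa_*(D,i)\cong\begin{cases}
\kk_{(1)}^{\,2\tau-2g-2}\oplus\kk_{(0)}^{\,2\tau-t}\oplus S_{*-1}^2& i=1\\
\kk_{(0)}^{\,4\tau-4g-4}\oplus\kk_{(-1)}^{\,4\tau-2t-1}\oplus S_{*}^4& i=0\\
\kk_{(-1)}^{\,2\tau-2g-2}\oplus\kk_{(-2)}^{\,2\tau-t}\oplus S_{*+1}^2& i=-1.
\end{cases}
\]
Up to filtered homotopy equivalence, the complex of $D$ is the sum of $\kk_{(0)}$
at level $\tau(D)$ and of cones of identity maps joining adjacent levels. In
particular $d_2=0$, and the groups above determine the filtered chain homotopy type.
\end{theorem}

We deduce this from a statement about chain complexes over $\Z$. Let $[k]$ raise
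gradings by $k$, and put
\begin{equation}\label{eq:M}
M_m=\Cone\big(\Filt_m\oplus\Filt_{t-1-m}
\xrightarrow{\ \iota_m+\iota_{t-1-m}\ }C\big),
\qquad V=\bigoplus_{m\in\Z}M_m,
\end{equation}
where $C\subset M_m$ keeps its grading. All but finitely many $M_m$ are acyclic.
Let $\xi_m\in H_0(M_m)$ be the image of a generator of $H_0(C)$, and let
$\xi=\sum\xi_m$.

\begin{theorem}\label{thm:model}
For every $K$ and $t$, the integral complex of $D_+(K,t)$ is filtered chain homotopy
equivalent to
\[
\Big(\underset{1}{V}\xrightarrow{\ \mathrm{id}\ }\underset{0}{V[-1]}
\xleftarrow{\ \xi\ }\underset{0}{\Z_{(0)}}\Big)\ \oplus\
\Big(\underset{0}{V[-1]}\xrightarrow{\ \mathrm{id}\ }\underset{-1}{V[-2]}\Big),
\]
where the filtration level is written below each term.
\end{theorem}

\noindent{\bf Remarks:} The arXiv version of \cite{Hedden} writes
Theorem~\ref{thm:main} with $\kk=\Z$, although its argument for general $t$ compares
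ranks. The distinction matters, since $\HFKa$ can have torsion \cite{CLW}. Consider
the condition
\begin{equation}\tag{$*$}\label{eq:star}
\text{$\iota_j$ is null-homotopic for $j<\tau$, and is onto on homology for $j\ge\tau$.}
\end{equation}
It is automatic over a field. We prove Theorem~\ref{thm:main} over $\Z$ whenever
\eqref{eq:star} holds over $\Z$, and we show in Proposition~\ref{prop:Z} that the
integral formula fails for some $t$ otherwise. We do not know whether every knot
satisfies \eqref{eq:star} over $\Z$; this would imply that $\tau$ is independent of
the field. Theorem~\ref{thm:model} gives the integral answer in either case.

\subsection{Earlier work}
Following Eftekhary \cite{Longitude}, Hedden identifies $\HFKa(D,1)$ with the Floer
homology of the dual knot in $t$-surgery on $K$. He computes this for $|t|\gg0$,
finds its gradings by a Chern class calculation, and reaches the remaining $t$ and
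$\tau(D)$ through the skein sequence. Later approaches apply general satellite
machinery over $\Z/2$. Levine \cite{Levine} uses bordered Floer homology \cite{LOT}
to generalize the formula for $\tau$. Chen \cite{Chen} treats all $(1,1)$-patterns
with the immersed curves of \cite{HRW}. Chen, Zemke and Zhou \cite{CZZ} obtain the
full knot complex from the link surgery formula. Each of these rests on a pairing
theorem, together with a theorem expressing the invariant of the complement of $K$
in terms of its knot complex.

Several of our ingredients are borrowed. The diagram is a $(1,1)$-diagram of the
pattern, as in \cite{Chen}, drawn directly on a Heegaard surface for $K$. Winding and
small triangles come from the large surgery theorem of \cite{Knots,Ras}, and
positivity of domains isolates the top level as it does in \cite{Hedden}. Infinite
winding is akin to the limits in \cite{EVZ}. The cones $M_m$ are those of the dual
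knot formula of Eftekhary \cite{Morse} and Hedden--Levine \cite{HL}, which is proved
there with a surgery exact triangle. Over $\Z/2$, the vanishing of $d_2$ also follows
from the unknotting bound of \cite{AE}. We use none of these theorems.

The simplification has three sources. Two opposite spirals exhibit $M_m$ in the
diagram for every $t$. One triangle map identifies the spirals, fixes the absolute
grading and finds $\tau(D)$. Finally, a third basepoint, which undoes the clasp, splits
off the bottom filtration level.

\subsection{What we assume}
We use only the following foundational facts, all valid over $\Z$.
\begin{enumerate}
\item[(F1)] The filtered homotopy type of $(C,\Filt)$ is an invariant of the unoriented
knot $K$. The graded Euler characteristic of $\HFKa(K)$ is the symmetrized Alexander
polynomial. Moreover $\HFKa_*(K,-i)\cong\HFKa_{*+2i}(K,i)$, and these groups vanish
for $|i|>g(K)$ \cite{Knots}.
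\item[(F2)] For a knot in a rational homology sphere, $\HFKa$ with its splitting
along relative Spin$^c$ structures is an invariant \cite[Section 3]{Rational}.
\item[(F3)] Counting triangles with one vertex at a cycle defines a chain map. If two
systems of $\beta$ curves are isotopic in the complement of $w$, and the cycle is the
top generator, then this map is a grading-preserving homotopy equivalence on $\CFa$
\cite[Sections 8 and 9]{HolDisk}, \cite[Section 11]{Lipshitz}.
\end{enumerate}

\medskip
\noindent{\bf Organization:} Section~\ref{sec:diagram} constructs the diagram.
Section~\ref{sec:arc} identifies its top filtration level with the Floer complex of
an arc, which is computed in Section~\ref{sec:top}. Section~\ref{sec:middle} finds
the other levels and proves both theorems. Section~\ref{sec:examples} gives examples
and settles the role of \eqref{eq:star}.

\section{A finger move diagram for Whitehead doubles}\label{sec:diagram}

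Fix a diagram $(\Sigma,\alphas,\betas_0\cup\{\mu\},w,z)$ for $K$ in which $\mu$ is a
meridian, $w$ and $z$ lie on its two sides, and $\mu$ meets $\alphas$ in one point.
Any diagram takes this form after a stabilization. Let $N=[-1,1]\times\R/\Z$ be a
neighborhood of $\mu$, drawn with the first coordinate horizontal, so that
$\alphas\cap N$ is the segment at height $0$. Any vertical circle may serve as $\mu$,
with $w$ on its left and $z$ on its right.

The complex $C$ counts disks with $n_w=0$ and is filtered by the Alexander grading
$A$, where $A(\x)-A(\y)=n_z(\phi)-n_w(\phi)$ for $\phi\in\pi_2(\x,\y)$. Let $C'$ count
disks with $n_z=0$, and let $\Filt'_j\subset C'$ be spanned by the generators with
$-A\le j$. This is the complex of the reverse of $K$, so
$(C',\Filt')\simeq(C,\Filt)$. Put $R=\max|A|$.

We orient $\Sigma$ as the boundary of the $\alpha$ handlebody and view it from the
$\beta$ side. All multiplicities below are found from the following rule.
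\begin{quote}
\emph{The boundary of a domain from $\x$ to $\y$ along a $\beta$ curve is a path from
$\x$ to $\y$. The multiplicity rises by one as we cross this path from its left to its
right.}
\end{quote}
The same rule applies to the path from $\x$ through $\Theta$ to $\y$ on the boundary of
a triangle in $\pi_2(\x,\Theta,\y)$.

\subsection{Two spirals}
Join the two boundary circles of $N$ by an arc outside $N$ which misses $\betas_0$.
Continue both of its ends into $N$ as spirals, each of which \emph{climbs} and winds
infinitely often as it approaches the core $c=\{0\}\times\R/\Z$. See
Figure~\ref{fig:spirals}. Call the resulting open arc $\ell$. Number its intersections
with $\alphas$ on the right and left spirals by $x_i^+$ and $x_i^-$, with $i$ increasing
towards $c$. The origins of these two numberings will be fixed in \eqref{eq:d}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.95]
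\fill[gray!35] (2.5,0)--(2.5,1.2)--(3,0)--cycle;
\fill[gray!35] (2.5,2.4)--(2.5,1.2)--(2,2.4)--cycle;
\draw[red,thick] (-6,0)--(6,0) (-6,2.4)--(6,2.4);
\foreach \s in {-1,1}{
 \draw[blue,very thick] (6*\s,1.2)--(5.4*\s,2.4) (5.4*\s,0)--(4.2*\s,2.4)
   (4.2*\s,0)--(3*\s,2.4) (3*\s,0)--(2.5*\s,1.2);
 \draw[blue] (2.5*\s,1.2)--(2*\s,2.4) (2*\s,0)--(1.3*\s,2.4) (1.3*\s,0)--(.9*\s,2.4);
 \node at (.55*\s,1.2) {$\cdots$};
 \fill (2.5*\s,1.2) circle (2pt);}
\draw[dashed] (0,0)--(0,2.4) node[above]{$c$};
\draw[green!50!black,thick] (2.5,0)--(2.5,2.4) node[above]{$\mu$};
\node[right] at (2.5,1.3) {$\theta$};
\node[below] at (3.1,0) {$x_a^+$};
\node[below] at (2,0) {$x_{a+1}^+$};
\node[below] at (-3,0) {$x_b^-$};
\node[right,red] at (6,0) {$\alphas$};
\node[right,blue] at (6,1.2) {$\ell$};
\end{tikzpicture}
\caption{The annulus $N$, with top and bottom edges identified. The subarc $\ell_{a,b}$
is drawn heavily. Two of the small triangles of Lemma~\ref{lem:spiral} are shaded.}
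\label{fig:spirals}
\end{figure}

Let $\ell_{a,b}$ be the compact subarc which stops at height $\frac12$, half a turn after
$x_a^+$ and half a turn after $x_b^-$. The horizontal segment joining its ends closes it
up to a longitude $\lambda_{a,b}$ of $K$. The framing of this longitude depends only on
$b-a$, and different values of $b-a$ give different framings. Let $N_{a,b}$ be the annulus
between the vertical circles through the ends of $\ell_{a,b}$. Once $a$ and $b$ have been
chosen, we call the right end $\theta$, and take $\mu$ to be the vertical circle through
it.

\subsection{The clasp}
Erase the part of $\ell$ beyond $\ell_{a,b}$. In the interior of $N_{a,b}$ take a vertical
circle $\mu_0$ and three points $w,o,z_0$ to its left. Drag $z_0$ along the embedded path
$\gamma$ of Figure~\ref{fig:clasp}. This path crosses $\mu_0$, follows $\ell_{a,b}$ from
its right end to its left end, turns counterclockwise around $w$ (passing between $w$ and
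$o$), follows $\ell_{a,b}$ back, and stops at a point $z$ just to the right of $\mu$.

The moving point pushes a finger of $\mu_0$ ahead of it. Call the resulting curve $\beta$.
It has four strands parallel to $\ell_{a,b}$, numbered as in the figure, and we arrange
that strand $3$ is $\ell_{a,b}$ itself. Let $\delta$ be the dashed arc from $w$ through
$o$ to $z$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\draw[red,thick] (-6,-2.3)--(6,-2.3) (-6,2.3)--(6,2.3);
\draw[blue,very thick] (-6,.5)--(-4,.5) arc (90:-90:.5) --(-6,-.5);
\draw[blue,very thick] (-6,1.5)--(-4,1.5) arc (90:-90:1.5) --(-6,-1.5);
\draw[blue,very thick,rounded corners] (0,2.3)--(0,-.5)--(6,-.5);
\draw[blue,very thick,rounded corners] (0,-2.3)--(0,-1.5)--(6,-1.5);
\draw[blue,very thick] (6,1.5)--(3.2,1.5) arc (90:270:.5) --(6,.5);
\draw[green!50!black,thick] (1.5,-2.3)--(1.5,2.3) node[above]{$\mu$};
\draw[gray,->] (-1,-1)--(6,-1);
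\draw[gray,->] (-6,-1)--(-4,-1) arc (-90:90:1) --(-6,1);
\draw[gray,->] (6,1)--(3.35,1);
\draw[dashed] (-4,0)--(-1.5,0)--(3.2,1);
\fill (-4,0) circle (2pt) node[left]{$w$};
\fill (-1.5,0) circle (2pt) node[above]{$o$};
\fill (3.2,1) circle (2pt) node[above]{$z$};
\fill[gray] (-1,-1) circle (2pt) node[left]{$z_0$};
\fill (1.5,-.5) circle (2pt) node[above right]{$\theta$};
\node[above] at (.75,.5) {$\delta$};
\node[gray] at (4.6,-1.25) {$\gamma$};
\node[blue,left] at (0,1.7) {$\beta$};
\foreach \n/\h in {1/1.5,2/.5,3/-.5,4/-1.5}{
 \node[left] at (-6,\h) {$\n$}; \node[right] at (6,\h) {$\n$};}
\end{tikzpicture}
\caption{The curve $\beta$ near $N_{a,b}$. The top and bottom edges are identified and
lie on $\alphas$. Strands with the same number are joined along $\ell_{a,b}$.}
\label{fig:clasp}
\end{figure}

\begin{lemma}\label{lem:diagram}
The diagram $(\Sigma,\alphas,\betas_0\cup\{\beta\},w,z)$ presents $D=D_+(K,t)$, where $t$
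is the framing of $\lambda_{a,b}$.
\end{lemma}

\begin{proof}
Before the move we have a diagram of $S^3$ in which a short arc joins $w$ to $z_0$ without
meeting the $\beta$ curves. Perform the move gradually across a collar of $\Sigma$ in the
$\beta$ handlebody, so that it is complete on $\Sigma$. This carries the compressing disks
and the short arc to disks and an arc for the new diagram. The knot therefore consists of
the short arc from $w$ to $z_0$ at the top of the collar, a descent along $\gamma$, the
arc $\delta$ from $z$ to $w$ at the bottom, and a vertical segment over $w$.

Its projection to $\Sigma$ is a pair of parallel copies of $\lambda_{a,b}$ with just two
crossings. These occur where $\gamma$ turns around $w$, passing under the short arc and
over $\delta$, and both are positive. Since $\lambda_{a,b}$ is isotopic to $K$ and has
surface framing $t$, the knot is $D_+(K,t)$.
\end{proof}

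We write $X$ for the complex $\CFa$ of this diagram, filtered by $z$.

\medskip
\noindent{\bf Conventions:} When we count triangles, the copy of $\betas_0$ accompanying
$\ell$ or $\beta$ is the usual small translate, and $\Theta$ consists of $\theta$ and the
top intersection points of $\betas_0$ with this translate. We take almost complex
structures which are split over a thin strip around $[-1,1]\times\{\frac12\}$ containing
the basepoints. A holomorphic curve avoids any open part of the strip on which its domain
vanishes, so its moduli space does not depend on how the attaching curves are continued
there. The Maslov index, written $\ind$, is given by a local formula in the domain
\cite{Lipshitz,Sarkar}. The only periodic domains relevant to our comparisons of diagrams
are the thin ones between $\betas_0$ and its translate, which we orient in the standard
way. Hence coherent orientations can differ only in the signs of generators, and in the
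overall sign of a triangle map on each Spin$^c$ summand. Neither affects the argument.

\section{Identification of $\CFKa(D_+(K,t),1)$ with the complex of an arc}\label{sec:arc}

\subsection{The complex of the arc}
Consider generators for the curves $\alphas$ and $\betas_0\cup\{\ell\}$. A generator $\x$
of $C$ gives generators $\x_i^\pm$, on replacing its coordinate on $\mu$ by $x_i^\pm$.
There are finitely many others, which we call \emph{outer}.

The obstruction to joining two generators by a domain lies in
\[
H_1(\Sigma)/\langle\alphas,\betas_0\rangle=H_1(S^3-K)=\Z\cdot[\mu],
\]
and so defines a relative grading $d$. One upward turn along either spiral represents
$[\mu]$, while a domain from $\x$ to $\y$ in the diagram of $K$ runs $A(\x)-A(\y)$ times
up $\mu$. We may therefore normalize $d$, and number the two spirals, so that
\begin{equation}\label{eq:d}
d(\x_i^\pm)=A(\x)+i.
\end{equation}
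Two generators with the same value of $d$ are joined by exactly one domain which vanishes
along $c$. Let $L_d$ be the group spanned by the finitely many generators of grading $d$,
with differential counting holomorphic disks in these domains.

Let $L(a,b)=\bigoplus_d L_d(a,b)$ be spanned by the generators lying on $\ell_{a,b}$, with
the same matrix entries between them. The domains in question vanish on $N_{a,b}$. Thus
$L(a,b)$ is the complex $\CFKa$ of the diagram
$(\Sigma,\alphas,\betas_0\cup\{\lambda_{a,b}\})$, with one basepoint on each side of the
closing segment. This diagram presents the dual knot in the surgery along $\lambda_{a,b}$,
and $d$ is its relative Spin$^c$ grading. Note that $L_d=L_d(a,b)$ when $a,b\ge d+R$. In
particular, $L_d$ is a chain complex.

Counting triangles for $(\alphas,\betas_0\cup\{\mu\},\betas_0\cup\{\ell\})$ which have a
vertex at $\Theta$ and vanish along $c$ gives chain maps
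\[
F_d\colon C\longrightarrow L_d.
\]
(To apply (F3), close up a sufficiently long subarc of $\ell$.) Since $\alphas$,
$\betas_0$ and $\mu$ form a basis of $H_1(\Sigma)$, any generators $\x$ of $C$ and $\y$ of
$L_d$ are joined by such a triangle class $\psi$, unique up to thin periodic domains. We
grade $L_d$ by
\begin{equation}\label{eq:gr}
\gr(\y)=\gr(\x)-\ind(\psi).
\end{equation}
By additivity of the index, this is independent of $\x$, the differential has degree $-1$,
and $F_d$ has degree $0$. Let $F\colon C\to L(a,b)$ be obtained from $\sum_dF_d$ by keeping
only the terms which lie on $\ell_{a,b}$.

\subsection{The filtration levels of $X$}
The arc $\delta$ meets no attaching curve except $\beta$, which it cuts into four arcs. Let
$B_i$ be the one containing strand $i$; the remains of $\mu_0$ lie in $B_4$. Orient $\beta$
so that it runs through $B_3,B_2,B_1,B_4$ in this order. In turn $\beta$ cuts $\delta$ into
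five pieces. For a domain with $n_w=0$, each step of its boundary path contributes to the
multiplicities on these pieces as follows.
\[
\begin{array}{c|ccccc}
 & w & & o & & z\\ \hline
B_3\to B_2 & 0&1&1&1&1\\
B_2\to B_1 & 0&0&0&0&1\\
B_1\to B_4 & 0&0&-1&-1&-1\\
B_4\to B_3 & 0&0&0&-1&-1\\ \hline
k\text{ full circuits} & 0&k&0&-k&0
\end{array}
\]

\begin{lemma}\label{lem:levels}
Generators of $X$ on $B_3$ have Alexander grading $1$, those on $B_2\cup B_4$ have grading
$0$, and those on $B_1$ have grading $-1$. The generators on $B_1\cup B_2$ span an acyclic
subcomplex $E\subset X$.
\end{lemma}

\begin{proof}
The last column of the table gives the Alexander gradings up to an overall shift. Adjacent
strands are parallel and oppositely oriented, so the generators on $B_1,B_2,B_3$ have Euler
characteristics $\chi,-\chi,\chi$ for some $\chi$. The stated normalization is therefore
the symmetric one.

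By the middle column, the basepoint $o$ defines a filtration of $X$ with two levels, of
which $E$ is the lower. The finger move avoids $w$ and $o$, and before the move these
points lie in one region. So this is the filtration of an unknot, and the homologies of
its two graded pieces add up to $\Z$. Since $E$ has Euler characteristic zero, it is the
acyclic piece.
\end{proof}

The curves $\mu$ and $\beta$ are isotopic in the complement of $w$. They meet in two
points, and the two bigons between them both start at $\theta$. Thus $\Theta$ is the top
generator, and by (F3) the triangle map $G\colon C\to X$ is a grading-preserving homotopy
equivalence. Let $\pi\colon X\to\CFKa(D,1)$ be the projection.

\begin{prop}\label{prop:top}
As graded complexes $\CFKa(D,1)=L(a,b)$, and $\pi\circ G=F$.
\end{prop}

\begin{proof}
The generators agree by Lemma~\ref{lem:levels}. Consider a holomorphic disk between two of
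them, or a triangle counted by $\pi\circ G$. Its boundary on $\beta$ is a path in $B_3$
together with $k$ full circuits. By the table it has multiplicities $k$ and $-k$ at two
points of $\delta$ to the left of $\mu$, so $k=0$. Its boundary on $\beta$ thus lies in
$\ell_{a,b}$, and its domain vanishes on $N_{a,b}$. These are exactly the disks and
triangles counted by $L(a,b)$ and $F$.

Since $G$ preserves gradings, \eqref{eq:gr} holds in $X$ for every triangle class with
$n_w=0$. Applying this to the classes which vanish on $N_{a,b}$ shows that the gradings
agree.
\end{proof}

\section{Computation of $\CFKa(D_+(K,t),1)$ for all $t$}\label{sec:top}

Choose $d_0$, independent of $a$ and $b$, so large that for $d\ge d_0$ the generators of
$L_d$ are precisely
\[
\x^+:=\x^+_{d-A(\x)}\quad\text{and}\quad\x^-:=\x^-_{d-A(\x)},
\]
with $\x$ running over all generators of $C$. Let $L_d^\pm$ be the span of the $\x^\pm$. We
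first show that each spiral carries a copy of the filtered complex of $K$.

\begin{lemma}\label{lem:spiral}
Let $d\ge d_0$. Then $L_d^+$ is a subcomplex of $L_d$, and $F_d$ is an isomorphism
$C\to L_d^+$ taking each $\Filt_j$ onto the span of the $\x^+$ with $A(\x)\le j$. The
quotient $L_d^-$ is isomorphic to $C'$, up to a grading shift, in such a way that $\Filt'_j$
corresponds to the span of the $\x^-$ with $-A(\x)\le j$.
\end{lemma}

\begin{proof}
Suppose that the boundary path of a disk or triangle starts on the right spiral and ends on
the left one. At its end the path is climbing towards $c$. The multiplicity on its right,
which is the side facing $c$, is $0$, so the multiplicity on its left is $-1$. Such a class
has no holomorphic representative. Hence $L_d^+$ is a subcomplex containing the image of
$F_d$.

In the universal cover of $N$, the curves $\alphas$, $\mu$ and $\ell$ bound an embedded
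triangle with vertices over $\alphas\cap\mu$, $\theta$ and $x_i^+$, for each $i$. Together
with the tiny triangles along $\betas_0$, it gives a \emph{small} class
$\psi_\x\in\pi_2(\x,\Theta,\x^+)$ vanishing along $c$. As in \cite[Section 4]{Knots}, this
class has index zero, and contributes $\pm1$ by the Riemann mapping theorem.

Write $\y\preceq\x$ if the unique $\phi\in\pi_2(\x,\y)$ with $n_w(\phi)=0$ is non-negative.
This is a partial order, and $\y\preceq\x$ implies $A(\y)\le A(\x)$. Up to thin periodic
domains, a class $\psi$ from $\x$ to $\y^+$ equals $\phi+\psi_\y$. Every region of the
diagram of $K$ contains a point outside the small triangles and thin domains, and at such a
point $\psi$ and $\phi$ agree. So $\psi\ge0$ forces $\y\preceq\x$. If $\y=\x$, then
$\phi=0$, and $\psi_\x$ is the only non-negative class. Thus
\[
F_d(\x)=\pm\x^++\sum_{\y\prec\x}n_{\x\y}\,\y^+,
\]
which proves the assertion about $F_d$.

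Finally, reverse the orientation of $\Sigma$, which replaces every complex by its dual.
Reflecting $N$ in $c$ restores Figure~\ref{fig:spirals}, with the two spirals and the roles
of $w$ and $z$ exchanged. The argument just given yields a triangular isomorphism
$(C')^*\to(L_d^-)^*$. Its transpose is the required isomorphism.
\end{proof}

It follows that $L_d$ is the cone of a chain map $\Phi_d\colon C'\to C$. We need not count
any of the disks which define this map, because of the next lemma.

\begin{lemma}\label{lem:acyclic}
The complex $L_d$ is acyclic for every $d\in\Z$.
\end{lemma}

\begin{proof}
Consider pairs $(p,q)$ with a fixed difference $p-q>2R$, chosen so that the framing of
$\lambda_{p,q}$ is non-zero. The complexes $L(p,q)$ all compute the Floer homology of the
same dual knot. By (F2), there is a constant $W$, independent of $p$, such that any two
gradings in which $L(p,q)$ has non-zero homology differ by at most $W$.

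Let $p$ be large, and put $d'=p-R$. By \eqref{eq:d}, in grading $d'$ every $\x^+$ lies on
$\ell_{p,q}$, and no $\x^-$ does. So $L_{d'}(p,q)=L_{d'}^+\cong C$, which has non-zero
homology. Given $d$, take $p$ so large that $d'-d>W$ and $L_d(p,q)=L_d$. Then $L_d$ is
acyclic.
\end{proof}

\begin{prop}\label{prop:cone}
Let $a,b\ge d_0+R$. Then the framing of $\lambda_{a,b}$ is $t=b-a$, and there is a graded
homotopy equivalence $L(a,b)\simeq V$ under which $F$ sends a generator of $H_0(C)$ to
$\xi$.
\end{prop}

\begin{proof}
For the moment, define $M_m$ and $V$ by \eqref{eq:M} with $s=b-a$ in place of $t$. We
compare $L_d(a,b)$ with $M_m$, where
\[
m=d-a-1,\qquad s-1-m=b-d.
\]
If $d<d_0$, then $L_d(a,b)=L_d$ is acyclic. So is $M_m$, because $\Filt_m=0$ and
$\Filt_{b-d}=C$.

Let $d\ge d_0$. By Lemma~\ref{lem:acyclic}, $\Phi_d$ is a quasi-isomorphism. Both $C'$ and
$C$ have homology $\Z_{(0)}$, so the grading shift in Lemma~\ref{lem:spiral} is the usual
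shift by one in a cone, and $\Phi_d$ is $\pm1$ on homology. Now $\x^+$ lies on $\ell_{a,b}$
exactly when $A(\x)>m$, and $\x^-$ does so exactly when $-A(\x)\le b-d$.
Lemma~\ref{lem:spiral} therefore gives
\[
L_d(a,b)\cong\Cone\big(\Filt'_{b-d}\hookrightarrow C'\xrightarrow{\ \Phi_d\ }C
\twoheadrightarrow C/\Filt_m\big),
\]
and identifies the corresponding component of $F$ with the projection of $C$ onto the
subcomplex $C/\Filt_m$.

This cone is the quotient of $\Cone(\Filt_m\oplus\Filt'_{b-d}\to C)$ by the acyclic
subcomplex $\Cone(\mathrm{id}_{\Filt_m})$. Under $(C',\Filt')\simeq(C,\Filt)$, the map
$\Phi_d$ becomes homotopic to $\pm\mathrm{id}$, since $C\simeq\Z$. Absorbing this sign into
$\Filt_{b-d}$, we obtain $L_d(a,b)\simeq M_m$, compatibly with the maps from $C$.

It remains to see that $s=t$. The symmetry of $\Delta_K$ gives
$\chi(\Filt_j)+\chi(\Filt_{-1-j})=1$, so that
\[
\chi(M_m)=\chi(\Filt_{m-s})-\chi(\Filt_m).
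\]
The sum over $m$ telescopes to $-s$. On the other hand, $\chi(L(a,b))=-t$ by
Lemma~\ref{lem:diagram}, Proposition~\ref{prop:top} and \eqref{eq:alex}.
\end{proof}

Every integer $t$ has the form $b-a$ with $a,b\ge d_0+R$, so this computes the top level
for all twisted doubles.

\section{Computation of $\HFKa(D_+(K,t),0)$ and the differentials}\label{sec:middle}

What remains is algebra. All filtered complexes below have finitely many levels and free
graded pieces. A filtered map between them which is a quasi-isomorphism on each graded
piece is thus a filtered homotopy equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We first split off the acyclic subcomplex $E$ of Lemma~\ref{lem:levels}. Let $h$ be a
contraction of $E$, and let $f$ be the component of the differential from the remaining
generators into $E$. The change of basis $\y\mapsto\y-hf(\y)$ removes $f$. It is filtered,
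because $E$ lies in levels $\le0$ and the remaining generators lie in levels $\ge0$. Hence
$X\cong X/E\oplus E$ as filtered complexes.

Each summand has two levels. If $Y$ is any complex with two levels and $\pi\colon Y\to Q$ is
its upper quotient, then $Y$ is filtered homotopy equivalent to
\begin{equation}\label{eq:two}
Q\xrightarrow{\ \mathrm{id}\ }Q[-1]\xleftarrow{\ -\pi\ }Y,
\end{equation}
with the first term on the upper level and the other two on the lower. Indeed,
$y\mapsto(\pi y,0,y)$ is a filtered chain map which is a quasi-isomorphism both on the total
complex and on the upper quotient. In \eqref{eq:two} we are free to replace
$\pi\colon Y\to Q$ by a homotopy equivalent map.

For $Y=X/E$, the map $G$ gives $Y\simeq C\simeq\Z_{(0)}$. Propositions~\ref{prop:top}
and~\ref{prop:cone} identify $\pi$ with $\xi\colon\Z_{(0)}\to V$. Up to the sign of the
generator of $\Z_{(0)}$, this is the first summand in the theorem. For $Y=E\simeq0$, the
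lower level is $Q[-1]\simeq\CFKa(D,-1)$, which is equivalent to $V[-2]$ by the symmetry in
(F1). This is the second summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kk$ be a field, or let $\kk=\Z$ and assume \eqref{eq:star}. Tensor
Theorem~\ref{thm:model} with $\kk$. There are two kinds of summand in $V$.
\begin{itemize}
\item If $m\ge\tau$ or $t-1-m\ge\tau$, the map in \eqref{eq:M} has a right inverse up to
homotopy. Then $\xi_m=0$, and
$M_m\oplus\kk_{(1)}\simeq(\Filt_m\oplus\Filt_{t-1-m})[1]$.
\item If $t-\tau\le m<\tau$, the map is null-homotopic. Then
$M_m\simeq\kk_{(0)}\oplus(\Filt_m\oplus\Filt_{t-1-m})[1]$, and $\xi_m$ generates the first
summand.
\end{itemize}
The second case occurs for $n=\max(0,2\tau-t)$ values of $m$.

By (F1), $\Filt_j\simeq0$ for $j<-g$ and $\Filt_j\simeq\kk_{(0)}$ for $j\ge g$. So for large
$P$, only the $2P-t+2$ values $t-1-P\le m\le P$ contribute. Summing over them gives
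\[
H_*(V)\oplus\kk_{(1)}^{\,2P-t+2-n}\cong
\kk_{(0)}^{\,n}\oplus\kk_{(1)}^{\,2P-2g}\oplus S_{*-1}^2,
\]
that is,
\[
H_*(V)\cong\kk_{(1)}^{\,t+n-2g-2}\oplus\kk_{(0)}^{\,n}\oplus S_{*-1}^2.
\]
This is the stated group for $i=1$, and its shift by $-2$ is the stated group for $i=-1$.

If $t\ge2\tau$, then $\xi=0$, and $\kk_{(0)}$ splits off the model at level $0$. Thus
$\tau(D)=0$ and
\[
\HFKa_*(D,0)\cong H_{*+1}(V)^2\oplus\kk_{(0)}.
\]
If $t<2\tau$, then $\xi$ generates a free direct summand of $H_0(V)$. Cancelling the arrow
$\xi$ leaves a summand $\kk_{(0)}$ at level $1$. Thus $\tau(D)=1$ and
\[
\HFKa_*(D,0)\cong H_{*+1}(V)^2\oplus\kk_{(-1)}^{-1}.
\]
These are the stated groups for $i=0$. In both cases the rest of the model consists of cones
of identity maps between adjacent levels, which proves the last assertions of the theorem.
\end{proof}

\section{Examples and integer coefficients}\label{sec:examples}

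\subsection{Two examples}
For the unknot, $\Filt_j\simeq\Z_{(0)}$ if $j\ge0$, and $\Filt_j\simeq0$ otherwise. Hence
$V\simeq\Z_{(1)}^{\,t}$ for $t\ge0$, and $V\simeq\Z_{(0)}^{|t|}$ with $\xi\ne0$ for $t<0$.
At $t=1$ and $t=-1$ we recover the figure eight knot and the right-handed trefoil.

For the right-handed trefoil, $\Filt_{-1}\simeq\Z_{(-2)}$ and $\Filt_0\simeq0$. When $t=0$
only $M_0$ and $M_{-1}$ contribute, and each is $\Z_{(0)}\oplus\Z_{(-1)}$. The untwisted
double therefore has $\tau=1$, and its groups at levels $1,0,-1$ are
\[
\Z_{(0)}^2\oplus\Z_{(-1)}^2,\qquad\Z_{(-1)}^3\oplus\Z_{(-2)}^4,\qquad
\Z_{(-2)}^2\oplus\Z_{(-3)}^2.
\]

\subsection{The closed formula over $\Z$}
Here $\tau$ is defined with integer coefficients. The following is not needed for the
theorems above, but shows that nothing was lost by assuming \eqref{eq:star}.

\begin{prop}\label{prop:Z}
The formulas of Theorem~\ref{thm:main} hold with $\kk=\Z$ for all $t$ if and only if $K$
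satisfies \eqref{eq:star} over $\Z$.
\end{prop}

\begin{proof}
Sufficiency was proved in Section~\ref{sec:middle}. For the converse, consider the exact
sequences
\[
0\to\langle\xi_m\rangle\to H_0(M_m)\to H_{-1}(\Filt_m)\oplus H_{-1}(\Filt_{t-1-m})\to0.
\]
The formula for $\HFKa_0(D,1)$ implies that, after summing over $m$, the torsion subgroups
of the middle and right-hand terms have the same order.

Take $t=2\tau$. Every $\xi_m$ then has finite order, so comparing orders shows that every
$\xi_m$ vanishes. As $\iota_{\tau-1}$ is zero on homology, $\xi_\tau=0$ says that
$\iota_\tau$ is onto on homology. The same follows for all $j\ge\tau$.

Now take $t=2\tau-1$. Then $\xi_{\tau-1}$ has infinite order and the other $\xi_m$ vanish.
For $m=\tau-1$, the torsion of the middle term injects into that of the right-hand term.
Their orders agree, so this injection is onto and the sequence splits. Consequently
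$C\to M_{\tau-1}$ has a left inverse up to homotopy. Its composition with $\iota_{\tau-1}$ is
null-homotopic, so $\iota_{\tau-1}$ is itself null-homotopic. Every $\iota_j$ with $j<\tau$
factors through this map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} A.~Alishahi and E.~Eftekhary, \emph{Knot Floer homology and the unknotting
number}, Geom. Topol. 24 (2020), 2435--2469.

\bibitem{CZZ} D.~Chen, I.~Zemke and H.~Zhou, \emph{L-space satellite operators and knot
Floer homology}, arXiv:2412.05755.

\bibitem{Chen} W.~Chen, \emph{Knot Floer homology of satellite knots with
$(1,1)$-patterns}, arXiv:1912.07914.

\bibitem{CLW} Z.~Cheng, Z.~Li and J.~Wang, \emph{Torsion in Heegaard Floer homology},
arXiv:2612.22472.

\bibitem{Longitude} E.~Eftekhary, \emph{Longitude Floer homology and the Whitehead double},
Algebr. Geom. Topol. 5 (2005), 1389--1418.

\bibitem{Morse} E.~Eftekhary, \emph{Heegaard Floer homology and Morse surgery},
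arXiv:math/0603171.

\bibitem{EHL} S.~Eli, J.~Hom and T.~Lidman, \emph{Distinguishing exotic $\R^4$'s with
Heegaard Floer homology}, arXiv:2601.08767.

\bibitem{EVZ} J.~Etnyre, D.~S.~Vela-Vick and R.~Zarev, \emph{Sutured Floer homology and
invariants of Legendrian and transverse knots}, arXiv:1408.5858.

\bibitem{HRW} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for
manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{Hedden} M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. 11
(2007), 2277--2338; arXiv:math/0606094.

\bibitem{HL} M.~Hedden and A.~S.~Levine, \emph{A surgery formula for knot Floer homology},
arXiv:1901.02488.

\bibitem{Levine} A.~S.~Levine, \emph{Knot doubling operators and bordered Heegaard Floer
homology}, arXiv:1008.3349.

\bibitem{Lipshitz} R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer
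homology}, Geom. Topol. 10 (2006), 955--1096.

\bibitem{LOT} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Heegaard Floer
homology}, Mem. Amer. Math. Soc. 254 (2018).

\bibitem{FourBall} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball
genus}, Geom. Topol. 7 (2003), 615--639.

\bibitem{Knots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants},
Adv. Math. 186 (2004), 58--116.

\bibitem{HolDisk} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological
invariants for closed three-manifolds}, Ann. of Math. 159 (2004), 1027--1158.

\bibitem{Rational} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational
surgeries}, Algebr. Geom. Topol. 11 (2011), 1--68.

\bibitem{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis,
Harvard University, 2003.

\bibitem{Sarkar} S.~Sarkar, \emph{Maslov index formulas for Whitney $n$-gons}, J. Symplectic
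Geom. 9 (2011), 251--270.

\end{thebibliography}

\end{document}
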